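# A short proof of the Littlewood–Richardson rule for row-strict quasisymmetric Schur functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira's rule expands the product of a row-strict quasisymmetric Schur function and a Schur function. We prove it from one local identity between operators that add and remove a box, together with the ordinary RSK correspondence. No insertion algorithm for composition tableaux is used. The printed rule needs one correction: each column must be read in increasing order, not from bottom to top. We give a counterexample to the printed wording and prove the corrected rule for all compositions and partitions.

## 1. The theorem

A composition is drawn as left-justified rows of cells, numbered from the top. The cell $(r,j)$ lies in row $r$ and column $j$. Every filling is extended by zeros to the right of each row.

A *row-strict composition tableau* (RCT) of shape $\alpha$ is a filling $V$ of $\alpha$ by positive integers in which rows strictly decrease, the first column weakly increases downwards, and there are no $r<s$ and $j\ge 2$ with
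$$V(r,j)<V(s,j)<V(r,j-1). \tag{R}$$
The function $\mathcal{RS}_\alpha$ of Mason and Remmel [MR] is $\sum_V x^V$, summed over the RCT of shape $\alpha$.

A *skew filling* $S$ of shape $\beta/\alpha$ is obtained as follows. Choose integers $0\le\gamma_r\le\beta_r$ such that deleting the zeros from $\gamma$ gives $\alpha$. Adjoin a column $0$ to $\beta$, and put $S(r,j)=\infty_j$ for $0\le j\le\gamma_r$. The symbols $\infty_0>\infty_1>\cdots$ exceed all integers. Fill the remaining cells with positive integers so that rows strictly decrease.

Call $S$ *admissible* if no rows $r<s$ contain either of these patterns:
$$\beta_r\ge\beta_s,\quad 1\le j\le\beta_s,\quad S(r,j)<S(s,j)<S(r,j-1); \tag{A}$$
$$\beta_r<\beta_s,\quad 1\le j\le\beta_r,\quad S(s,j+1)<S(r,j)<S(s,j). \tag{B}$$
This is Ferreira's condition that all Type A and Type B triples be inversion triples. (His Type B triples with $j=0$ always are.)

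Let $\lambda$ be a partition with $\ell$ nonzero parts. We say $S$ has *content* $\lambda^*$ if its integer entries are $\lambda_{\ell+1-k}$ copies of $k$, for $1\le k\le\ell$. A word in $1,\dots,\ell$ is *reverse lattice* if, for each $k<\ell$, every prefix has at least as many letters $k+1$ as letters $k$. The *column word* of $S$ lists its integer entries column by column from the left, **each column in increasing order**.

**Theorem.** For every composition $\alpha$ and partition $\lambda$,
$$\mathcal{RS}_\alpha\, s_\lambda=\sum_\beta C^\beta_{\alpha,\lambda}\,\mathcal{RS}_\beta ,$$
where $C^\beta_{\alpha,\lambda}$ is the number of admissible skew fillings of shape $\beta/\alpha$ and content $\lambda^*$ whose column word is reverse lattice.

### The correction

This is the main theorem of [Fe, Theorem 2.3.1], except that columns are read there from bottom to top. With that reading the statement is false. Take $\alpha=(1)$, $\lambda=(2,2)$, $\beta=(1,1,1,2)$, and, omitting column $0$,
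$$S=\begin{matrix}\infty_1&\\ 2&\\ 1&\\ 2&1\end{matrix}\qquad\qquad V=\begin{matrix}1&\\ 1&\\ 1&\\ 2&1\end{matrix}$$

The filling $S$ avoids (A), because the first three entries of column 1 decrease. It avoids (B), because no entry lies strictly between $1$ and $2$. Its bottom-to-top word is $2121$, which is reverse lattice. So the printed rule gives $\mathcal{RS}_\beta$ a positive coefficient. Since $V$ is an RCT of shape $\beta$, the right-hand side then contains $x_1^4x_2$. But $\mathcal{RS}_{(1)}s_{(2,2)}$ has degree $3$ in $x_1$.

The corrected condition says that each letter $k<\ell$ can be paired with its own $k+1$ in a strictly earlier column. This is the property that Ferreira's argument derives for the fillings produced by his insertion map. It implies the printed condition, and the example shows that the converse fails. In the column-strict setting the two analogous conditions are equivalent [HLMW2, Proposition 3.1].

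## 2. Previous work and what is new

Ferreira's proof [Fe] analyses the Mason–Remmel insertion algorithm. It uses long case analyses to compare successive insertion paths and to prove invariance under a Knuth move. It then applies ordinary RSK.

Haglund, Luoto, Mason and van Willigenburg had earlier proved a Pieri rule [HLMW1] and a Littlewood–Richardson rule [HLMW2] for the column-strict functions, using Mason's insertion. These expansions transfer to the row-strict functions through the involution $\omega$ of [MR]. More general products are treated by Miller [Mi], using a vertex model with a restricted Yang–Baxter equation, and by Du, Jin and Lin [DJL], using nonsymmetric Hall–Littlewood and LLT polynomials. To reach the theorem above, each of these routes also needs the transfer and a translation of the coefficients.

We follow the operator method of Fomin [Fo] and Fomin–Greene [FG]. Our box-removing operators come from [HLMW1]. The box-adding operators, and the description of composition tableaux as chains, come from [BLW, Te]. Relations (a), (b) and (d) of Lemma 1 appear in van Willigenburg's paper [vW, §2], and we reprove them. That paper notes that these adding and removing operators do not satisfy Fomin's relations, so his commutation theorem cannot be applied to them.

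Besides the correction, two things are new.

* The local identity (1) below telescopes to give Fomin's commutation relation for these operators after all. The Pieri rule follows in a few lines.
* Admissible fillings are identified directly with words in the removing operators. The lattice condition becomes column-strictness of an ordinary Young tableau.

### The external input

We use only the following textbook facts [Fu, §§2.1, 2.2, 4.1]. The *row word* $\operatorname{row}(T)$ of a semistandard Young tableau reads its rows from left to right, starting with the bottom row. *Knuth equivalence* is generated by
$$bca\equiv bac\quad(a<b\le c),\qquad acb\equiv cab\quad(a\le b<c).$$

**RSK.** Tuples $(w_1,\dots,w_p)$ of weakly increasing words of lengths $\mu_1,\dots,\mu_p$ are in bijection with pairs $(T,Q)$ of semistandard Young tableaux of equal shape, where $Q$ has content $\mu$. Under this bijection $w_1\cdots w_p\equiv\operatorname{row}(T)$.

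Let $K_{\lambda\mu}$ count the semistandard tableaux of shape $\lambda$ and content $\mu$. Then $h_\mu=\sum_\lambda K_{\lambda\mu}s_\lambda$, and the matrix $(K_{\lambda\mu})$ indexed by the partitions of a given size is unitriangular.

## 3. Adding and removing boxes

Operators act **on the right** on the vector space with basis all compositions, including the empty composition $\varnothing$. Thus products are applied from left to right. For $j\ge1$ define:

* $d_j$ shortens the lowest row of length $j$ by one cell, deleting the row if it becomes empty.
* $t_j$, for $j\ge2$, lengthens the highest row of length $j-1$ by one cell. The operator $t_1$ puts a new one-cell row on top.
* $q_j$ fixes the compositions with no row of length $j$ and sends the others to $0$.

The operators $d_j$ and $t_j$ give $0$ if the required row is absent. Set $q_0=0$.

**Lemma 1.**

(a) $t_id_j=d_jt_i$ for $i\ne j$.

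(b) $t_jd_j-q_j=d_jt_j-q_{j-1}$.

(c) $d_jq_{j-1}=q_{j-1}t_j=t_jq_j=q_jd_j=0$.

(d) $d_id_j=d_jd_i$ for $|i-j|\ge2$, and
$$d_{j+1}d_jd_j=d_jd_{j+1}d_j,\qquad d_{j+1}d_{j+1}d_j=d_{j+1}d_jd_{j+1}.$$

*Proof.* Put an empty row on top and postpone the deletion of empty rows. Then $t_1$ and $q_0$ follow the same rules as the other $t_j$ and $q_j$.

(a) Since $i\neq j$, neither operator creates a row of the length that the other selects. So they can interact only when $j=i-1$. In that case both products lengthen the highest and shorten the lowest row of length $j$ if there are at least two such rows, and both vanish otherwise.

(b) If neither of the lengths $j-1,j$ occurs, both sides act as $-1$. If exactly one occurs, both sides give $0$. If both occur, the $q$ terms vanish. Let $r$ be the highest row of length $j-1$ and $s$ the lowest row of length $j$. If $s<r$, then in either product the second operator undoes the first. If $r<s$, both products lengthen row $r$ and shorten row $s$.

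(c) The operator $d_j$ needs a row of length $j$ and produces one of length $j-1$. The operator $t_j$ does the reverse.

(d) For $|i-j|\ge2$ the operators involve disjoint sets of lengths. For the cubic relations, let $s$ be the lowest row of length $j+1$; if there is none, all four products vanish. Let $X$ consist of $s$ and the rows of length $j$.

Both sides of the first cubic relation reduce row $s$ to length $j$ and the two lowest rows of $X$ to length $j-1$. Both vanish if $|X|=1$.

Both sides of the second vanish unless there is a second-lowest row $s'$ of length $j+1$. As $s'$ lies above $s$, both then reduce rows $s,s'$ to length $j$ and the lowest row of $X$ to length $j-1$. ∎

For a word $w=j_1\cdots j_m$ write $d_w=d_{j_1}\cdots d_{j_m}$, and define $t_w$ likewise. Then **$d_w$ depends only on the Knuth class of $w$**. Indeed, a Knuth move with $c\ge a+2$ swaps commuting operators, and one with $c=a+1$ is a cubic relation in (d).

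Define formal power series
$$A(x)=\sum_{w\text{ weakly decreasing}}x^{|w|}t_w,\qquad 
B(y)=\sum_{w\text{ weakly increasing}}y^{|w|}d_w=\sum_{m\ge0}y^mH_m .$$
Only finitely many words of each length act nontrivially on a given composition, so the coefficients are well-defined operators.

**Lemma 2.** $A(x)B(y)=\dfrac1{1-xy}\,B(y)A(x)$.

*Proof.* The key identity is
$$(1-yd_j)(1-xyq_{j-1})(1-xt_j)=(1-xt_j)(1-xyq_j)(1-yd_j). \tag{1}$$
By (c), its two sides expand to
$$1-xt_j-yd_j+xy(d_jt_j-q_{j-1})\quad\text{and}\quad 1-xt_j-yd_j+xy(t_jd_j-q_j).$$
These agree by (b).

Put $a_j=(1-xt_j)^{-1}$, $b_j=(1-yd_j)^{-1}$ and $c_j=(1-xyq_j)^{-1}$. Inverting (1) gives
$$a_jc_{j-1}b_j=b_jc_ja_j.$$
Also $c_0=1$, and $a_ib_j=b_ja_i$ for $i\ne j$ by (a). Induction on $N$ therefore gives
$$(a_N\cdots a_1)(b_1\cdots b_N)=(b_1\cdots b_N)\,c_N\,(a_N\cdots a_1).$$

Apply this to a composition $\alpha$ and take the coefficient of $x^py^m$, where $N>|\alpha|+p$. No row of length at least $N$ arises. So $c_N$ acts as $(1-xy)^{-1}$, and the finite products may be replaced by $A(x)$ and $B(y)$. ∎

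## 4. Fillings as words

Suppose that $w$ has $m_j$ letters equal to $j$.

* **(T)** If $w$ is weakly decreasing, then $t_w$ adds one cell to each of the highest $m_j$ rows of length $j-1$, for every $j\ge2$. It also puts $m_1$ new one-cell rows on top.
* **(D)** If $w$ is weakly increasing, then $d_w$ removes one cell from each of the lowest $m_j$ rows of length $j$, for every $j\ge1$.

Here lengths refer to the initial composition, and the result is $0$ if there are too few rows. Both statements hold because the letters preceding the block of $j$'s do not change the set of rows available to that block.

**Lemma 3.** Let $\Omega=\sum_\beta\mathcal{RS}_\beta(x_1,\dots,x_n)\,\beta$. Then
$$\Omega=\varnothing\,A(x_n)\cdots A(x_1).$$

*Proof.* Build a filling with strictly decreasing rows in steps $k=n,\dots,1$. Step $k$ adds the cells containing $k$, at most one to each row.

The first-column condition says that new rows always appear above the existing rows. An occurrence of (R) with $V(s,j)=k$ says exactly that rows $r<s$ both have length $j-1\ge1$ before step $k$, and that this step lengthens $s$ but not $r$.

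So the filling is an RCT exactly when every step has the form (T). Each such step corresponds to a unique weakly decreasing word, the list of columns of the added cells. ∎

For a skew filling $S$, let $w_k$ be the weakly increasing list of the column numbers of the cells containing $k$.

**Lemma 4.** The map $S\mapsto(w_1,\dots,w_\ell)$ is a bijection from the admissible skew fillings of shape $\beta/\alpha$ with integer entries at most $\ell$ to the tuples of weakly increasing words satisfying
$$\beta\,d_{w_1}\cdots d_{w_\ell}=\alpha.$$

*Proof.* We first show that $S$ is admissible exactly when there are no $r<s$ and $1\le j\le\min(\beta_r,\beta_s)$ with
$$S(s,j+1)<S(r,j)<S(s,j). \tag{C}$$
If $\beta_r<\beta_s$, then (C) is (B). Suppose $\beta_r\ge\beta_s$. Each of (A) and (C) requires an index $1\le j\le\beta_s$ with $S(r,j)<S(s,j)$. Conversely, if there is such an index, both patterns occur:

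* The smallest such $j$ gives (A), since $S(s,j)<S(s,j-1)\le S(r,j-1)$.
* The largest such $j$ gives (C), since $S(s,j+1)\le S(r,j+1)<S(r,j)$.

This proves the claim.

A skew filling with outer shape $\beta$ is the same as a sequence of steps $k=1,\dots,\ell$, each removing at most one cell from the end of each row. Step $k$ removes the cells containing $k$, and $\gamma$ is what remains.

In (C) the entry $k=S(r,j)$ is an integer, because no entry of column $j$ exceeds $\infty_j$. Thus (C) says exactly that rows $r<s$ both have length $j$ before step $k$, and that this step shortens $r$ but not $s$.

So $S$ is admissible exactly when every step has the form (D), that is, when step $k$ is the action of $d_{w_k}$. Its shape is $\beta/\alpha$ exactly when the final composition is $\alpha$. ∎

## 5. Proof of the theorem

Work in the variables $x_1,\dots,x_n$. Since $\varnothing B(y)=\varnothing$, Lemmas 2 and 3 give
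$$\Omega B(y)=\prod_{i=1}^n(1-x_iy)^{-1}\,\Omega .$$
Hence $\Omega H_m=h_m\Omega$ for all $m$. This is the Pieri rule.

Put $D_\lambda=\sum_Td_{\operatorname{row}(T)}$, summed over all semistandard Young tableaux of shape $\lambda$. Since $d_w$ depends only on the Knuth class of $w$, RSK gives
$$H_{\mu_1}\cdots H_{\mu_p}=\sum_\lambda K_{\lambda\mu}D_\lambda$$
for every partition $\mu=(\mu_1,\dots,\mu_p)$. Applying both sides to $\Omega$, we get
$$\sum_\lambda K_{\lambda\mu}\,\Omega D_\lambda=h_\mu\Omega=\sum_\lambda K_{\lambda\mu}\,s_\lambda\Omega .$$
The matrix $(K_{\lambda\mu})$ is invertible, so $\Omega D_\lambda=s_\lambda\Omega$. Taking the coefficient of the composition $\alpha$ gives
$$\mathcal{RS}_\alpha\,s_\lambda=\sum_\beta\#\{T\text{ semistandard of shape }\lambda:\ \beta\,d_{\operatorname{row}(T)}=\alpha\}\;\mathcal{RS}_\beta. \tag{2}$$
The coefficients do not depend on $n$, so (2) holds in infinitely many variables.

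It remains to identify these coefficients. Given an admissible $S$ of content $\lambda^*$, let $T$ be the array with rows $w_\ell,\dots,w_1$ from top to bottom. By Lemma 4, this identifies the admissible fillings of shape $\beta/\alpha$ and content $\lambda^*$ with the arrays $T$ of shape $\lambda$ that have weakly increasing rows and satisfy $\beta\,d_{\operatorname{row}(T)}=\alpha$.

A word is reverse lattice exactly when, for every $k<\ell$, its $m$th letter $k+1$ precedes its $m$th letter $k$ whenever the latter exists. Columns of $S$ are read in increasing order. So in the column word this happens exactly when that $k+1$ lies in a strictly earlier column than that $k$:
$$(w_{k+1})_m<(w_k)_m .$$
These inequalities say that the columns of $T$ strictly increase. Hence the coefficient in (2) is $C^\beta_{\alpha,\lambda}$. ∎

**Example.** The running example in [Fe] has $\beta=(1,2,3,1,5,3)$, $\alpha=(1,3,2,2)$ and $\lambda=(3,2,1,1)$. Its skew filling corresponds to the tableau with rows $113,\ 23,\ 4,\ 5$, and
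$$(1,2,3,1,5,3)\xrightarrow{d_5d_4}(1,2,3,1,3,3)\xrightarrow{d_2d_3}(1,1,3,1,3,2)\xrightarrow{d_1d_1d_3}(1,3,2,2).$$
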